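\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\Hy}{\mathfrak{H}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\mult}{\operatorname{mult}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\title[Finite dimensional quotients of Hecke algebras]{Finite dimensional quotients of Hecke algebras of infinite complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Losev proved that the Hecke algebra of a finite complex reflection group has a maximal finite dimensional quotient. We decide when this holds for an arbitrary irreducible discrete group generated by affine complex reflections. For a crystallographic group it holds if and only if an explicit monomial in the parameters is not a root of unity. In that case the Hecke algebra even has finite length as a bimodule. The proof is based on a formula for the Gelfand--Kirillov dimension of a prime quotient.
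\end{abstract}
\maketitle

\section{Introduction}
Let $\h$ be a Hermitian space of dimension $n$ and let $W\neq\{1\}$ be a discrete group of affine unitary transformations of $\h$ generated by complex reflections. Write $\Lambda$ for the subgroup of translations and $W_0=W/\Lambda$ for the group of linear parts. We assume that $W_0$ acts irreducibly. By \cite{Popov}, the group $W$ is finite, or is a complexified affine Weyl group, or is {\it crystallographic}, which means that $\Lambda$ has rank $2n$. In all cases $W_0$ is finite.

Let $\Hy$ be the set of reflection hyperplanes and let $\ell_\Gamma$ be the order of the pointwise stabilizer $W_\Gamma$ of $\Gamma\in\Hy$. The points with trivial stabilizer form an open set $\h^{reg}$, which differs from the complement of the hyperplanes only in complex codimension at least $2$. The braid group $B_W=\pi_1(\h^{reg}/W)$ contains the positive turns $T_\Gamma$ through the angle $2\pi/\ell_\Gamma$ about the hyperplanes. Fix numbers $q_{\Gamma,i}\in\C^\times$ that depend only on $i$ and on the orbit of $\Gamma$. The {\it Hecke algebra} $\He=\He_q(W)$ is the quotient of $\C B_W$ by the relations
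$$\prod_{i=0}^{\ell_\Gamma-1}(T_\Gamma-q_{\Gamma,i})=0,$$
see \cite{BMR} for finite groups and \cite{E} in general. Crystallographic groups give, among others, double affine Hecke algebras and their generalizations from \cite{EOR,EGO}.

For finite $W$, Losev \cite{L} proved that $\He$ has a minimal two-sided ideal of finite codimension, and that this codimension is $|W|$. The ideal is now known to be zero \cite{E2}. See \cite{CCPP} for the history of the full Brou\'e--Malle--Rouquier conjecture and for the proof of the symmetrizing trace conjecture. For infinite $W$ the algebra $\He$ is infinite dimensional, so freeness does not decide whether such an ideal exists. Thompson \cite{T} extended the essential surjectivity of the KZ functor, which is the core of \cite{L}, to varieties with a finite group action. This gives no bound on the finite dimensional quotients.

Suppose that $W$ is crystallographic. For $\Gamma\in\Hy$ choose a linear function $\alpha_\Gamma$ of norm $1$ that is constant on $\Gamma$. Let $\rho_\Gamma^{-1}$ be the covolume of the lattice $\alpha_\Gamma(\Lambda)\subset\C$. The numbers $\rho_\Gamma$ are proportional to coprime positive integers $m_\Gamma$, see Subsection \ref{SS_paths}. Put
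$$z_\Gamma=-\prod_i(-q_{\Gamma,i}),\qquad \kappa=\prod_{\Gamma\in\Hy/\Lambda}z_\Gamma^{m_\Gamma}.$$
Here is our main result.

\begin{Thm}\label{Thm:main}
Let $W$ be crystallographic.
\begin{enumerate}
\item If $\kappa$ is not a root of unity, then $\He_q(W)$ has finite length as a bimodule over itself. In particular, there is a minimal two-sided ideal $I$ such that $\He_q(W)/I$ is finite dimensional.
\item If $\kappa$ is a root of unity, then the two-sided ideals of finite codimension intersect in zero, and none of them is minimal.
\end{enumerate}
\end{Thm}

For a complexified affine Weyl group, $\He$ is an affine Hecke algebra \cite{vdL}. It is infinite dimensional and finite over a finitely generated center, so it behaves as in (2). Together with \cite{L}, this determines the range in which Losev's existence statement holds.

\begin{Cor}
The algebra $\He_q(W)$ has a maximal finite dimensional quotient if and only if either $W$ is finite, or $W$ is crystallographic and $\kappa$ is not a root of unity.
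\end{Cor}

We do not compute $\dim\He/I$ in case (1). Unlike for finite groups, it depends on $q$. It is nonzero when all $q_{\Gamma,0}=1$, and it is zero for multiplicatively independent parameters by Lemma \ref{Lem:det}.

The closest earlier result is additive: the regular bimodule of a Rational Cherednik algebra or of a quantized symplectic resolution has finite length \cite{L2}. For $n=1$, the finite dimensional $\He$-modules are governed by the Deligne--Simpson problem \cite{CBS,EOR}. For double affine Hecke algebras they have been studied by means of large commutative subalgebras, see \cite{VV}. Our proof uses neither such subalgebras nor the classification of the groups. Part (2) adapts the elliptic Dunkl connections of Etingof and Ma \cite{EM}. Most of the work goes into (1).

The key to (1) is that the eigenvalues of the elements $T_\Gamma$ detect the size of a prime quotient $A$ of $\He$. We will see that $\He$ is Noetherian, so $A$ has a simple Artinian ring of fractions $Q$. For an idempotent $e$, put $\rk_A(e)=\operatorname{length}(eQ)/\operatorname{length}(Q)$. Let $e_{\Gamma,\zeta}\in\C[T_\Gamma]$ be the projector onto the generalized eigenspace with eigenvalue $\zeta$. If $\kappa$ is not a root of unity, there is a group homomorphism $v:\C^\times\to\R$ with
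\begin{equation}\label{eq:v}
\sum_{\Gamma\in\Hy/\Lambda}\rho_\Gamma v(z_\Gamma)=n.
\end{equation}

\begin{Thm}\label{Thm:GK}
Let $W$ be crystallographic and let $v$ satisfy (\ref{eq:v}). For every prime quotient $A$ of $\He$,
$$\GK A=2\sum_{\Gamma\in\Hy/\Lambda}\sum_\zeta\rho_\Gamma\ell_\Gamma\,v(\zeta)\rk_A(e_{\Gamma,\zeta}).$$
\end{Thm}

The right hand side behaves continuously along a descending chain of ideals, whereas the left hand side drops for a proper quotient. This will force such chains to stop.

Section \ref{S_gen} contains generalities on paths, filtrations and rank functions. Both theorems are proved in Section \ref{S_proof}. From now on $W$ is crystallographic.

\section{Generalities}\label{S_gen}
\subsection{Hyperplanes and paths}\label{SS_paths}
Write $(a,b)$ and $\omega(a,b)$ for the real and imaginary parts of the Hermitian product $\sum\bar a_ib_i$. For $a,b\in\Lambda$, a generic parallelogram with sides $a,b$ has intersection number
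$$[\Gamma](a,b)=\rho_\Gamma\operatorname{Im}\bigl(\overline{\alpha_\Gamma(a)}\alpha_\Gamma(b)\bigr)$$
with $\Gamma+\Lambda$. Sums over $\Gamma$ will be taken over $\Hy/\Lambda$. Suppose that $f_\Gamma\in\R$ and that $\sum f_\Gamma[\Gamma]$ restricts to $t\omega$ on a complex subspace $X$. Taking traces, we get
\begin{equation}\label{eq:trace}
\sum\rho_\Gamma f_\Gamma|\alpha_\Gamma|_X^2=t\dim_\C X,
\end{equation}
where $|\alpha_\Gamma|_X$ is the norm of the restriction to $X$. By Schur's lemma, this applies with $X=\h$ whenever $f$ is $W$-invariant. Since the forms $[\Gamma]$ are integral, the $\rho_\Gamma$ are therefore commensurable. Also, (\ref{eq:v}) is equivalent to $\sum v(z_\Gamma)[\Gamma]=\omega$.

\begin{Lem}\label{Lem:det}
Let $v:\C^\times\to\R$ be any homomorphism, and let $Y$ be a complex subspace spanned over $\R$ by $\Lambda\cap Y$. Suppose that the preimage of $\Lambda\cap Y$ in $B_W$ acts on a finite dimensional space, and that $d_\Gamma=v(\det T_\Gamma^{\ell_\Gamma})$ is a $\Lambda$-invariant function of $\Gamma$. Then $\sum\rho_\Gamma d_\Gamma|\alpha_\Gamma|_Y^2=0$.
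\end{Lem}
\begin{proof}
The boundary of a parallelogram with sides $a,b\in\Lambda\cap Y$ is a commutator. Hence $\sum d_\Gamma[\Gamma](a,b)=0$, and (\ref{eq:trace}) applies.
\end{proof}

All paths are piecewise linear. For $x,y\in\h^{reg}$, let $\He(x,y)$ be the span of the homotopy classes of paths in $\h^{reg}$ from $x$ to $Wy$, modulo the Hecke relations. We multiply paths from left to right, moving the second one by the appropriate element of $W$. Thus $\He(x,x)=\He$, and $\He(x,y)$ is free of rank one on either side.

The word {\it generic} means ``outside a countable union of proper real algebraic subsets''. For a generic pair $(x,y)$ put $U=Wy-x$. This is a finite union of $\Lambda$-cosets. Its elements have distinct lengths and trivial stabilizers in $W_0$. For $u\in U$ and $\mu\in\Lambda$, the segments $[x,x+u]$ and $[x,x+\mu]$ lie in $\h^{reg}$. They define elements $T_u\in\He(x,y)$ and $T_\mu\in\He(x,x)$.

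Suppose that an edge of a path runs through a generic point of $\Gamma$. The two ways to avoid $\Gamma$ give paths $\gamma_\pm$ that turn about $\Gamma$ through $\pm\pi$. The Hecke relation reads
\begin{equation}\label{eq:cross}
\gamma_+=z_\Gamma\gamma_-+\sum_{0<j<\ell_\Gamma}a_j\gamma_j,\qquad a_j\in\C.
\end{equation}
In $\gamma_j$, the tail of the path is moved by a nontrivial element of $W_\Gamma$, and the turn is through the angle $-\pi+2\pi j/\ell_\Gamma\in(-\pi,\pi)$. So the corner of $\gamma_j$ at $\Gamma$ can be cut off by a short straight edge.

For $\xi\in\h$ and a path $\gamma$ with edges $u_1,\dots,u_k$, set
$$\Phi_\xi(u)=\max_{w\in W_0}(w\xi,u),\qquad \Phi_\xi(\gamma)=\sum_i\Phi_\xi(u_i).$$
Then $\xi\mapsto\Phi_\xi(\gamma)$ is the support function of the convex set $K(\gamma)=\sum_i\operatorname{conv}(W_0u_i)$. Consider also the open convex cone
$$C_\xi=\{u\in\h\mid(\xi,u)>(w\xi,u)\text{ for all }w\in W_0\text{ with }w\xi\neq\xi\}.$$
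Cutting off a corner does not enlarge $K(\gamma)$. It strictly decreases $\Phi_\xi(\gamma)$ if the two edges lie in cones $C_{\xi'},C_{\xi''}$ for distinct $\xi',\xi''\in W_0\xi$.

\subsection{Straightening}
The proof of the next lemma is a version of Birkhoff's curve shortening.

\begin{Lem}\label{Lem:str}
For generic $(x,y)$, every path $\gamma$ from $x$ to $Wy$ is equal in $\He(x,y)$ to a linear combination of the $T_u$ with $u\in U\cap K(\gamma)$.
\end{Lem}
\begin{proof}
The statement also makes sense for the finite group generated by the reflections of $W$ that fix a given nonempty set, with its own hyperplanes and Hecke relations. Let $G$ be such a group or $W$ itself. Since $Gy$ is discrete, it suffices to obtain vectors $u$ arbitrarily close to $K(\gamma)$. So we may perturb intermediate points freely.

{\it Step 1}. Let $G_p$ be generated by the reflections of $G$ that fix $p$. Assume that the lemma holds for $G_p$ whenever $|p-x|+\operatorname{dist}(p,Gy)\leqslant L$. We claim that it holds for $G$ and all paths of length less than $L$.

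By compactness, there is $l_0>0$ such that any subpath of length at most $l_0$ lies in a ball that is centered at such a point $p$ and meets only hyperplanes through $p$. We can replace this subpath by a combination of segments, moving the tail by elements of $G_p$. This does not enlarge $K(\gamma)$. Call a subpath from $a$ to $b$ of length $l\leqslant l_0$ {\it $\delta$-loose} if no number $|gb-a|$, $g\in G$, lies in $[l-\delta,l+\delta]$. Replacing a $\delta$-loose subpath decreases the length by at least $\delta/2$, even after a perturbation. So we may assume that there is no $\delta$-loose subpath.

For small $\delta$, such a path is uniformly close, and hence homotopic, to a segment from $x$ to $Gy$. Indeed, let $c$ be a uniform limit of such paths, parametrized by length, as $\delta\to0$. It is $1$-Lipschitz, and for $0\leqslant t-s\leqslant l_0$ there is $g\in G$ with $|gc(t)-c(s)|=t-s$. If $s,t$ are near a given $t_0$, then $g$ fixes $c(t_0)$. Thus $c$ is straight near $0$. For $s<t_0<t$, the equality case of the triangle inequality puts $gc(t)$ on the straight continuation of $[c(s),c(t_0)]$. So $c$ has the same image in $\h/G$ as a segment issuing from $x$. That segment ends in $Gy$, so all its points have trivial stabilizers, and it coincides with $c$.

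{\it Step 2}. Let $G$ be finite with fixed space $Z$. We use induction on the codimension of $Z$, the case of codimension $0$ being clear. Let $s$ increase, and express $\gamma|_{[0,s]}$ through segments from $x$ to $G\gamma(s)$. We must be able to pass any given value $s_0$. In codimension $1$ this is done by (\ref{eq:cross}), because the $\gamma_j$ are homotopic to segments. In higher codimension we may assume that no segment from $x$ to any $G\gamma(s)$ meets $Z$. The segments from $x$ to $G\gamma(s_0)$ are then shorter than the shortest path from $x$ to $G\gamma(s_0)$ through $Z$. So, for $s$ near $s_0$, Step 1 and induction apply to such a segment followed by a short piece of $\gamma$.

Step 1 now applies to $W$ for every $L$.
\end{proof}

\begin{Lem}\label{Lem:prod}
For $u\in U$ and $\mu\in\Lambda$ we can write
$$T_\mu T_u=cT_{u+\mu}+\sum a_{u'}T_{u'},\qquad c\neq0,$$
where each $u'$ satisfies $\Phi_\xi(u')\leqslant\Phi_\xi(u)+\Phi_\xi(\mu)$ for all $\xi$. The inequality is strict for those $\xi$ with trivial stabilizer for which $u\in C_\xi$ and $\mu\in\overline{C}_\xi$.
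\end{Lem}
\begin{proof}
Consider the paths with edges $s\mu$ and $u+(1-s)\mu$, where $s$ goes from $1$ to $0$. The second edge crosses finitely many hyperplanes, one at a time. Apply (\ref{eq:cross}) at each crossing, cut off the corners of the $\gamma_j$, and apply Lemma \ref{Lem:str} to them. Under the last hypothesis the second edge lies in $C_\xi$, so each cut strictly decreases $\Phi_\xi$.
\end{proof}

We call the $T_{u'}$ the {\it error terms}.

\subsection{The Noetherian property}
\begin{Lem}\label{Lem:noeth}
The algebra $\He$ is left and right Noetherian. A nonzero finitely generated module has integral Gelfand--Kirillov dimension. On finitely generated modules of dimension at most $d$ there is a function $\mult_d\geqslant0$, additive in exact sequences, that is positive exactly in dimension $d$. In a quotient of $\He(x,y)$ of dimension $d$, the span of the $T_u$ with $|u|\leqslant L$ has dimension between two positive multiples of $L^d$ for large $L$.
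\end{Lem}
\begin{proof}
We treat left modules; the other side is symmetric. Choose a finite $W_0$-stable set $\Xi$ of vectors with trivial stabilizers in the lattice dual to $\Lambda$, such that $0$ is interior to its convex hull. Put $\Psi(u)=\max_{\xi\in\Xi}(\xi,u)$. Let $D_\xi\subset C_\xi$ be the open cone where the maximum is attained only at $\xi$. By genericity, these cones cover $U$, and elements of $U$ with equal values of $\Psi$ lie in the same cone. Order $U$ by $\Psi$, breaking ties lexicographically in real coordinates.

If $u\in D_\xi$ and $\mu\in\Lambda\cap\overline D_\xi$, then the error terms of $T_\mu T_u$ have $\Psi(u')<\Psi(u+\mu)$. For the orbit of $\xi$ this is the strict inequality of Lemma \ref{Lem:prod}, and for the other orbits in $\Xi$ the weak one suffices.

Given a submodule $M\subset\He(x,y)$, call $u$ {\it leading} if $T_u$ is a combination of smaller segments modulo $M$. By the above, the leading elements in $D_\xi$ are stable under the finitely generated monoid $\Lambda\cap\overline D_\xi$. The set $U\cap D_\xi$ is finitely generated over this monoid, hence so is its subset of leading elements. The division algorithm now gives finitely many $m_i\in M$ with the following property: an element of $M$ spanned by segments with $\Psi\leqslant L$ is a combination of elements $T_\mu m_i$ with $\Psi(\mu)\leqslant L$.

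The non-leading segments form a basis of $\He(x,y)/M$. By the Hilbert--Serre theorem, the number of those with $\Psi\leqslant L$ is asymptotic to $cL^d$ with $d$ an integer. Up to smaller terms, $T_u$ is a product of $O(|u|)$ elements of a fixed finite set. So $d$ is the Gelfand--Kirillov dimension.

The same argument applies to free modules of finite rank. Filtrations defined by different finite generating sets differ by a bounded shift, so $c$ does not depend on the generators. By the division property, such a filtration induces one of the same kind on a submodule, up to a bounded shift. Hence the coefficient of $L^d$ is additive.
\end{proof}

\subsection{Rank functions}
Let $A$ be a prime Noetherian algebra and let $e$ be an idempotent with $\rk_A(e)=k/m$. Then $(eQ)^m\cong Q^k$. Clearing denominators, we get injections of right modules
\begin{equation}\label{eq:inj}
(eA)^m\hookrightarrow A^k,\qquad A^k\hookrightarrow(eA)^m
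\end{equation}
with torsion cokernels. The argument of the next lemma goes back to Stafford \cite{St}; see \cite{JL} for rank functions on simple rings.

\begin{Lem}\label{Lem:rank}
Let $\phi\geqslant0$ be a function on finitely generated right $A$-modules that is additive on direct sums and has $\phi(A)=1$. Assume that $\phi(M'')\leqslant\phi(M)\leqslant\phi(M')+\phi(M'')$ for every exact sequence $M'\to M\to M''\to0$, and that $\phi(A/J)=0$ for every nonzero two-sided ideal $J$. Then $\phi(eA)=\rk_A(e)$ for all idempotents $e$.
\end{Lem}
\begin{proof}
By (\ref{eq:inj}), it is enough to show that $\phi$ vanishes on torsion modules. Otherwise there is a torsion module $M$ with $\phi(M)>0$ such that $\phi$ vanishes on all its proper quotients. It is faithful by the last hypothesis. So we can choose $m_1,m_2,\ldots\in M$ with $m_kI_{k-1}\neq0$, where $I_{k-1}$ is the nonzero right ideal annihilating $m_1,\dots,m_{k-1}$. Let $M_k$ be the cokernel of $(m_1,\dots,m_k):A\to M^k$. The exact sequences $M/m_kI_{k-1}\to M_k\to M_{k-1}\to0$ give $\phi(M_k)=0$. Hence $k\phi(M)\leqslant1$ for all $k$, which is absurd.
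\end{proof}

\section{Proof of the main theorem}\label{S_proof}
\subsection{Scheme of the proof}
Until Subsection \ref{SS_root} we fix $v$ satisfying (\ref{eq:v}). Let $A$ be a prime quotient of $\He$, let $A(x,y)$ be the corresponding quotient of $\He(x,y)$, and put $d=\GK A$. If $d=0$, then $A$ is a matrix algebra, and Theorem \ref{Thm:GK} is Lemma \ref{Lem:det} with $Y=\h$. For $d>0$ there are two steps.
\begin{itemize}
\item[(I)] We localize $A$ at infinity in a direction $\theta$. For a suitable $\theta$, the fixed space $X$ of its stabilizer has real dimension $d$, and the localization is a sum of finite dimensional pieces indexed by a periodic subset of $X$.
\item[(II)] We count the segments in a small cap about $\theta$. This shows that the pieces compute the numbers $\rk_A(e_{\Gamma,\zeta})$. Then we apply Lemma \ref{Lem:det} to a piece.
\end{itemize}
The use of directions at infinity is modelled on the invariants of Bieri--Groves \cite{BG} for tori and of Brookes--Groves \cite{BrG} for quantum tori. Theorem \ref{Thm:main} is deduced in Subsections \ref{SS_length} and \ref{SS_root}.

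\subsection{Localization in a direction}
Let $\theta$ be a unit vector. Let $W_{0,\theta}$ be its stabilizer in $W_0$, and let $W_\theta$ be the preimage of $W_{0,\theta}$ in $W$. Put $X=\h^{W_{0,\theta}}$ and $Y=X^\perp$, and write $u=u_X+u_Y$. The group $\Lambda$ meets both $X$ and $Y$ in lattices of full rank. Fix $\lambda\in\Lambda\cap X\cap C_\theta$.

Call $\Gamma$ {\it parallel} if $\alpha_\Gamma(\theta)=0$, in which case $\alpha_\Gamma(X)=0$, and {\it transversal} otherwise. For a loop $\gamma$ in $\h^{reg}$, let $z(\gamma)$ be the product over the transversal $\Gamma$ of $z_\Gamma$ raised to the winding number of $\gamma$ about $\Gamma$.

Define the degree of $a\in A(x,y)$ as the infimum of the numbers $t$ such that $a$ is a combination of paths with $\Phi_\theta(\gamma)\leqslant t$. This filtration is multiplicative. Let $\gr A(x,y)$ be the associated $\R$-graded space. A path is {\it positive} if all its edges lie in $C_\theta$. A positive path from $x$ to $p$ has a symbol in $\gr A$ of degree $(\theta,p-x)$, possibly zero.

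\begin{Lem}\label{Lem:loc}
There is a linear category $A^\theta$, whose objects are the generic points, such that $A^\theta(x,y)$ is spanned by invertible elements $[\gamma]$ attached multiplicatively to the paths from $x$ to $W_\theta y$. It has the following properties.
\begin{itemize}
\item[(a)] If $\gamma,\gamma'$ are homotopic in the complement of the parallel hyperplanes, then $[\gamma]=z(\gamma\gamma'^{-1})[\gamma']$.
\item[(b)] For positive paths $\gamma_i$, we have $\sum a_i[\gamma_i]=0$ if and only if $\sum a_iT_{k\lambda}\gamma_i=0$ in $\gr A$ for some $k\geqslant0$.
\end{itemize}
\end{Lem}
\begin{proof}
Let $\mathcal C(x,y)\subset\gr A(x,y)$ be spanned by the positive paths from $x$ to $W_\theta y$. Consider a generic homotopy through positive paths that avoids the parallel hyperplanes. When it crosses a transversal hyperplane, the terms $\gamma_j$ of (\ref{eq:cross}) have smaller degree. So the relation in (a) holds in $\mathcal C$ for such positive homotopies.

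In particular, $T_\lambda\gamma=c\,\gamma T_\lambda$ in $\mathcal C$ for every positive $\gamma$, with $c\in\C^\times$ depending on $\gamma$. Group the terms of $a\in\mathcal C(x,y)$ according to $c$. A Vandermonde determinant then shows that $a$ is killed by a power of $T_\lambda$ on one side if and only if it is so on the other. Hence the powers of $T_\lambda$ admit an Ore localization $A^\theta$, and (b) holds.

Adding $sk\lambda$ to a path $\gamma(s)$, $0\leqslant s\leqslant1$, makes it positive for large $k$, and the same is true for a homotopy. If $\gamma$ was positive, the result is positively homotopic to $T_{k\lambda}\gamma$. So take the category of scalar multiples of positive paths, modulo the relations from positive homotopies, and invert $T_\lambda$. The result is the groupoid of scalar multiples of all paths modulo (a). This defines $[\gamma]$ for every $\gamma$.
\end{proof}

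All objects of $A^\theta$ are isomorphic, so its vanishing can be tested at any one of them. Now let $(x,y)$ be generic with respect to $\theta$ as well. The fibers of the projection $Wy\to X$ will be called {\it layers}; we use the same word for their translates in $U$. Each layer is an orbit of the subgroup of $W_\theta$ that preserves the $X$-coordinate. For a layer $\sigma$, let $V_\sigma$ be the span of the $[\gamma]$ for all paths from $x$ to $\sigma$.

\begin{Lem}\label{Lem:layers}
Positive paths from $x$ to $Wy$ are linearly independent in $\gr A(x,y)$ as soon as, for every $\sigma$, those ending in $\sigma$ are independent in $V_\sigma$. The space $V_\sigma$ is spanned by segments, and its dimension $r\leqslant\infty$ does not depend on $\sigma$.
\end{Lem}
\begin{proof}
Positive paths ending in different $W_\theta$-orbits have different degrees, because $y$ is generic. We claim that, within one orbit, the sum of the $V_\sigma$ is direct. Let $\mu\in\Lambda\cap X$. By (a), $[T_\mu][\gamma]=c_\mu(\gamma)[\gamma][T_\mu]$, where the scalar $c_\mu(\gamma)$ is multiplicative and depends only on the ends of $\gamma$. Evaluating $v\circ c_\mu$ on paths from $p$ to $gp$ gives a homomorphism $W_\theta\to\R$. On a translation $a$ it equals $\sum v(z_\Gamma)[\Gamma](\mu,a)=\omega(\mu,a)$. As $\Lambda$ has finite index, it equals $\omega(\mu,(gp-p)_X)$ for all $g$. Since $\omega$ is nondegenerate on $X$, the eigenvalues $c_\mu$ separate the layers. This proves the claim and the first assertion.

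By Lemma \ref{Lem:str}, the symbol of a positive path is a combination of segments of the same degree, and these are positive because $x$ is generic. Together with the claim and (a), this gives the second assertion. Finally, right multiplication by a path from $\sigma$ to $\sigma'$ identifies $V_\sigma$ with $V_{\sigma'}$.
\end{proof}

For a parallel $\Gamma$, the element $T_\Gamma$ acts on $V_\sigma$ by left multiplication. This action commutes with the last identification, so its isomorphism class depends only on the $W_\theta$-orbit of $\Gamma$. For a transversal $\Gamma$, the loop $T_\Gamma^{\ell_\Gamma}$ acts by the scalar $z_\Gamma$.

\subsection{Choice of the direction}
\begin{Lem}\label{Lem:theta}
There is $\theta$ such that $\dim_\R X=d$ and $0<r<\infty$.
\end{Lem}
\begin{proof}
Fix a generic pair $(x,y)$. Call $u\in U$ {\it essential} if $T_u$ is not a combination of shorter segments in $A(x,y)$. The essential segments form a basis. By Lemma \ref{Lem:noeth}, the measures $L^{-d}\sum_{u\text{ essential}}\delta_{u/L}$ have a nonzero weak limit $\mathsf m$ along a sequence $L\to\infty$.

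Take any unit vector $\theta$. There is an open cone about $\theta$ such that, for $u\in U$ and $\mu\in\Lambda\cap X$ in this cone,
\begin{equation}\label{eq:euc}
T_\mu T_u=cT_{u+\mu}+\text{shorter segments},\qquad c\neq0.
\end{equation}
Indeed, $|u+w\mu|\leqslant|u+\mu|$ for all $w\in W_0$, so the error terms satisfy $|u'|\leqslant|u+\mu|$. For $\xi=u+\mu$ we have $u\in C_\xi$ and $\mu\in\overline C_\xi$: use $w\mu=\mu$ for $w\in W_{0,\theta}$, and closeness to $\theta$ for the other $w$. So $u'\neq u+\mu$, and hence $u'$ is strictly shorter.

Let $b=s\theta$ with $s>0$, and let $\epsilon$ be small. Choose $\mu\in\Lambda\cap X$ at bounded distance from $L(b-C\epsilon\theta)$, where $C$ is large and depends only on $\theta$. By (\ref{eq:euc}), the elements $T_\mu T_{u-\mu}$, for the essential $u$ with $|u-Lb|<\epsilon L$, are linearly independent. So are the $T_{u-\mu}$, whose lengths are $O(\epsilon L)$. Hence the ball of radius $\epsilon$ about $b$ has $\mathsf m$-measure at most $C_b\epsilon^d$. The same bound is clear for $b=0$. It follows that $\mathsf m$ vanishes on every real subspace of dimension less than $d$. So the support of $\mathsf m$ contains a point $s\theta$ with $s>0$ and $\dim_\R X\geqslant d$.

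Suppose that $A^\theta=0$. Then some $T_{k\lambda}$ is a combination of paths $\gamma$ with $\Phi_\theta(\gamma)<(\theta,k\lambda)$. We may take $\lambda$ in the cone of (\ref{eq:euc}). The segments occurring in $\gamma T_u$ have length at most $|u|+\Phi_{u/|u|}(\gamma)+O(1/|u|)$. For long $u$ with direction near $\theta$, this is less than $|u+k\lambda|$. By (\ref{eq:euc}), no long vector with direction near $\theta$ is then essential, contrary to the choice of $\theta$. Thus $r>0$.

Now make $(x,y)$ generic with respect to $\theta$. For finite $r'\leqslant r$, take $r'$ positive paths that are independent in one space $V_\sigma$. Their products with the $T_\mu$, $\mu\in\Lambda\cap X\cap C_\theta$, are independent in $A(x,y)$ by Lemma \ref{Lem:layers}. So $r'L^{\dim_\R X}\leqslant C'L^d$ for large $L$, where $C'$ does not depend on $r'$. This gives $\dim_\R X=d$ and $r<\infty$.
\end{proof}

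Fix such a $\theta$. Every $\theta'\in W_0\theta$ has the same properties, with the same $r$.

\subsection{Counting in a cap}
For a $W_0$-stable convex set $K$, let $F_K\subset A(x,y)$ be spanned by the $T_u$ with $u\in K$. Equivalently, it is spanned by the paths with $K(\gamma)\subset K$.

Choose a finite $W_{0,\theta}$-stable set $\Xi_Y\subset Y$ of vectors that are integral on $\Lambda$ and have trivial stabilizers in $W_{0,\theta}$, with $0$ interior to its convex hull in $Y$. If $Y=0$, take $\Xi_Y=\{0\}$. Put $\|u\|=\max_{\eta\in\Xi_Y}(\eta,u)$, and let $D_\eta\subset\h$ be the open cone where the maximum is attained only at $\eta$.

In each layer select a basis of $V_\sigma$ from the segments $T_u$, greedily in order of increasing $\|u\|$. We can do this compatibly with translation by $\Lambda\cap X$. Call the selected $u$ {\it standard}. There are finitely many layers up to such translations, so $\|u\|\leqslant R$ for all standard $u$ and some $R$.

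Let $N$ be a closed neighborhood of $\theta$ in the unit sphere of $X$, and let $\epsilon,\delta>0$. Define
\begin{align*}
&\Psi(u)=\max\{\Phi_{\nu+\epsilon\eta}(u)\mid\nu\in N,\ \eta\in\Xi_Y\},\\
&K=\{\Psi\leqslant1\},\qquad K'=K\cap\{\Phi_\theta\leqslant1-\delta\},\\
&Z=\{u\in X\mid|u|\leqslant1,\ (\theta,u)>1-\delta\}.
\end{align*}
The set $K$ is compact, because $W_0X$ spans $\h$. Fix a narrow open convex cone $D$ about $\theta$. For small $N$ and $\epsilon$, only the elements of $W_{0,\theta}$ matter in the definition of $\Phi_{\nu+\epsilon\eta}$ on $D$. So
$$\Psi(u)=\max_{\nu\in N}(\nu,u)+\epsilon\|u\|,\qquad u\in D.$$
The only points of $K$ with $\Phi_\theta\geqslant1$ are those of $W_0\theta$. For small $\delta$, the set $K\setminus K'$ therefore consists of small caps about these points, and the cap about $\theta$ projects onto $Z$. The number of layers of $U$ over $LZ$ is $c_0L^d+o(L^d)$, where $c_0>0$ is the same for all $\theta'\in W_0\theta$.

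\begin{Lem}\label{Lem:upper}
If $N,\epsilon$ and then $\delta$ are small enough, we have
$$\dim F_{LK}/F_{LK'}\leqslant|W_0\theta|\,rc_0L^d+o(L^d).$$
\end{Lem}
\begin{proof}
We show the following for large $L$. If $u$ lies in the $L$-fold dilation of the cap about $\theta$, then $T_u$ is a combination of standard segments of its own layer and of segments with smaller $\Psi$. The other caps are treated in the same way, and the lemma follows by induction on $\Psi$.

Finite generation of the monoids $\Lambda\cap\overline D_\eta$ gives a finite set $U_0\subset U$ with this property: every $u\in U\cap D_\eta$ can be written as $u_0+\mu$, where $u_0\in U_0\cap D_\eta$, $\mu\in\Lambda\cap\overline D_\eta$, and either $\mu\in X$ or $\|u_0\|>R$. Express $[T_{u_0}]$ in the standard basis. After translating $U_0$ by a large multiple of $\lambda$, Lemma \ref{Lem:loc} gives relations
\begin{equation}\label{eq:rel}
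T_{u_0}=\sum a_{u_1}T_{u_1}+\sum b_\gamma\gamma
\end{equation}
in $A(x,y)$. Here the $u_1$ are standard and lie in the layer of $u_0$, we have $\|u_1\|\leqslant\|u_0\|$, all $u_0,u_1$ lie in $D$, and $\Phi_\theta(\gamma)<(\theta,u_0)$. There are finitely many such relations. Shrink $N$ and $\epsilon$ so that $\Phi_{\nu+\epsilon\eta'}(\gamma)<(\nu,u_0)$ for all $\nu\in N$ and $\eta'\in\Xi_Y$.

For $u$ in the dilated cap we have $\mu\in D$. Multiply (\ref{eq:rel}) by $T_\mu$. As in the proof of Lemma \ref{Lem:noeth}, the left hand side is a nonzero multiple of $T_u$ plus segments with smaller $\Psi$. By Lemma \ref{Lem:str}, the products $T_\mu\gamma$ involve only segments with smaller $\Psi$. If $\|u_0\|>R$, the same holds for $T_\mu T_{u_1}$, because $\|u_1\|+\|\mu\|<\|u\|$. If $\mu\in X$, then $T_\mu T_{u_1}$ is a multiple of the standard segment $T_{u_1+\mu}$, plus error terms with $\Psi<\Psi(u_1+\mu)\leqslant\Psi(u)$.
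\end{proof}

\subsection{Multiplicities of the eigenvalues}
For $\theta'\in W_0\theta$ define numbers $m_{\Gamma,\zeta}(\theta')$ as follows. If $\Gamma$ is parallel to $\theta'$, take the multiplicity of the eigenvalue $\zeta$ of $T_\Gamma$ on a space $V_\sigma$ for $\theta'$. If $\Gamma$ is transversal, take $r\cdot\#\{i\mid q_{\Gamma,i}=\zeta\}/\ell_\Gamma$. In both cases the sum over $\zeta$ is $r$.

\begin{Lem}\label{Lem:mult}
We have
$$\rk_A(e_{\Gamma,\zeta})=\frac1{r|W_0\theta|}\sum_{\theta'\in W_0\theta}m_{\Gamma,\zeta}(\theta').$$
\end{Lem}
\begin{proof}
Take a generic point $o\in\Gamma$ and a base point $x_0$ near it. By a {\it path from $o$} we mean a path to $Wy$ that starts at $o$ and otherwise lies in $\h^{reg}$, together with a real value $\varphi$ of the argument of $\alpha_\Gamma$ on its first edge. Once an argument of $\alpha_\Gamma(x_0-o)$ is fixed, such a path defines an element of $A(x_0,y)$. The element $T_\Gamma$ rotates the path about $\Gamma$ and adds $2\pi/\ell_\Gamma$ to $\varphi$.

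Use the paths from $o$ to define subspaces $F^o_{LK},F^o_{LK'}$ and the degree filtration on $A(x_0,y)$. All of these are $T_\Gamma$-stable. A path from $x$ to $x_0$ identifies the two subspaces with $F_{LK},F_{LK'}$ up to a bounded shift of $L$. Their dimensions are monotone and $O(L^d)$. So we can let $L\to\infty$ along a sequence for which bounded shifts change both dimensions by $o(L^d)$. The maps (\ref{eq:inj}) are left multiplications by fixed matrices, and so they shift $L$ by a bounded amount. Hence $M_L=F^o_{LK}/F^o_{LK'}$ satisfies
\begin{equation}\label{eq:folner}
\dim e_{\Gamma,\zeta}M_L=\rk_A(e_{\Gamma,\zeta})\dim M_L+o(L^d).
\end{equation}
We will prove that
\begin{equation}\label{eq:lower}
\dim e_{\Gamma,\zeta}M_L\geqslant c_0L^d\sum_{\theta'}m_{\Gamma,\zeta}(\theta')+o(L^d).
\end{equation}
Summing over $\zeta$ and comparing with Lemma \ref{Lem:upper} then shows that all these inequalities are asymptotic equalities. By (\ref{eq:folner}), this proves the lemma.

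For each $\theta'$ choose a $\theta'$-positive path $\beta$ from $o$ to a point of $x+\Lambda$. Consider the paths $\beta T_u$, where $u$ is standard for $\theta'$ and lies over the corresponding set $LZ$, farther than a suitable constant from its boundary. There are $rc_0L^d+o(L^d)$ of them. They lie in $F^o_{LK}$, and their symbols are taken in degrees greater than $(1-\delta)L$, whereas $F^o_{LK'}$ has degree at most $(1-\delta)L$. So it suffices to prove (\ref{eq:lower}) for the $\C[T_\Gamma]$-module generated by these symbols.

Suppose that $\Gamma$ is parallel to $\theta'$. No other element of $W_0\theta$ has the same projection to $\ker\alpha_\Gamma$. Since $o$ is generic, the degrees that occur for $\theta'$ do not occur for any other direction. Multiply on the left by a positive path ending at $o$. The resulting paths can be pushed off $\Gamma$ so as to stay positive, by using a thin helix in the direction $\theta'$. This gives a $T_\Gamma$-equivariant map onto a direct sum of $c_0L^d+o(L^d)$ spaces $V_\sigma$. So $\theta'$ makes the required contribution.

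The group $W_\Gamma$ acts freely on the set of the other $\theta'$. Choose representatives of the orbits and paths $\beta$ for them, with distinct angles $\varphi\in[0,2\pi/\ell_\Gamma)$. We claim that the symbols of all $T_\Gamma^j\beta T_u$, $0\leqslant j<\ell_\Gamma$, are linearly independent. They then span a free module over $\C[T]/\prod_i(T-q_{\Gamma,i})$, which gives the remaining contribution.

The angles of these paths lie in $[0,2\pi)$, and there is one angle for each direction $\theta'$. Given a relation, let $\varphi$ be the largest angle in it. Multiply on the left by a positive path whose last edge continues straight into the first edge of angle $\varphi$, turning about $\Gamma$ through $\pi$. A path of angle $\varphi'<\varphi$ then turns through $\pi+\varphi'-\varphi\in(-\pi,\pi)$, and its two edges at $o$ lie in different cones. Its corner can be cut off, so its symbol vanishes. What remains is a relation among positive paths that contradicts Lemma \ref{Lem:layers}.
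\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:GK}]
Put $d_\Gamma=\ell_\Gamma\sum_\zeta v(\zeta)m_{\Gamma,\zeta}(\theta)$. For every $\Gamma$ this is $v(\det T_\Gamma^{\ell_\Gamma})$ on $V_\sigma$, so $\sum\rho_\Gamma d_\Gamma|\alpha_\Gamma|^2_Y=0$ by Lemma \ref{Lem:det}. If $|\alpha_\Gamma|_X\neq0$, then $\Gamma$ is transversal and $d_\Gamma=rv(z_\Gamma)$. So $\sum\rho_\Gamma d_\Gamma|\alpha_\Gamma|^2_X=r\dim_\C X$ by (\ref{eq:trace}). Adding the two equalities, we get $\sum\rho_\Gamma d_\Gamma=rd/2$. It remains to average over $W_0\theta$ and apply Lemma \ref{Lem:mult}.
\end{proof}

\subsection{Finite length}\label{SS_length}
Here we prove part (1) of Theorem \ref{Thm:main}. All bimodules are finitely generated on both sides. Call a prime ideal $P$ {\it good} if $\He/P$ has a smallest nonzero two-sided ideal.

\begin{Lem}\label{Lem:length}
A bimodule has finite length if all primes containing its left annihilator are good.
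\end{Lem}
\begin{proof}
By the Noetherian property, it suffices to find a simple sub-bimodule in each nonzero such bimodule $M$. Passing to a sub-bimodule, we may assume that all nonzero sub-bimodules have the same left annihilator $P$, which is then prime. A bimodule that is torsion as a left $\He/P$-module is killed by a nonzero ideal of $\He/P$, since it is finitely generated on the right. So $M$ is torsion free. We may assume further that its rank is minimal among its nonzero sub-bimodules. For any such sub-bimodule $M'$, the quotient $M/M'$ is then torsion. So $M'\supset JM$, where $J$ is the smallest nonzero ideal of $\He/P$. Thus $JM$ is simple.
\end{proof}

It remains to show that all primes are good. Let $P$ be maximal among those that are not, and put $A=\He/P$. By Lemma \ref{Lem:length}, every $A$-bimodule with nonzero left annihilator has finite length. So there is an infinite chain $I_0\supset I_1\supset\cdots$ of nonzero ideals of $A$ with simple subquotients. Let $d'$ be the largest Gelfand--Kirillov dimension that occurs infinitely often among them. Discarding the first few ideals, we may assume that no larger dimension occurs. A nonzero ideal of $A$ contains a regular element, so $d'<\GK A$ by Lemma \ref{Lem:noeth}.

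For a bimodule $S$ of dimension $d'$ and a right module $M$, set
$$\phi_S(M)=\mult_{d'}(M\otimes_AS)/\mult_{d'}(S),$$
where the multiplicities are those of right modules. Let $S$ be simple, and let $A'$ be the quotient of $A$ by its left annihilator. Then $A'$ is prime, and Lemma \ref{Lem:rank} gives $\phi_S(eA)=\rk_{A'}(e)$. The left and right dimensions of $S$ both equal $\GK A'$, see \cite[Chapter 5]{KL}. So Theorem \ref{Thm:GK} gives
\begin{equation}\label{eq:dprime}
2\sum_{\Gamma,\zeta}\rho_\Gamma\ell_\Gamma v(\zeta)\phi_S(e_{\Gamma,\zeta}A)=d'.
\end{equation}
By additivity, (\ref{eq:dprime}) also holds for $S_k=I_0/I_k$ when $k$ is large.

Let $\phi$ be the limit of the $\phi_{S_k}$ along a nonprincipal ultrafilter. We have $\mult_{d'}(S_k)\to\infty$. For a nonzero ideal $J$, the bimodule $I_0/JI_0$ has finite length, so the quotients $S_k/JS_k$ stabilize. Hence $\phi(A/J)=0$, and $\phi(eA)=\rk_A(e)$ by Lemma \ref{Lem:rank}. Now (\ref{eq:dprime}) and Theorem \ref{Thm:GK} give $\GK A=d'$. This contradiction proves (1).

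\subsection{Roots of unity}\label{SS_root}
Suppose that $\kappa$ is a root of unity. We construct finite dimensional modules by a twisted form of the method of \cite{EM}.

Push out $B_W$ along the invariant character of $\pi_1(\h^{reg})$ that sends $T_\Gamma^{\ell_\Gamma}$ to $z_\Gamma$. We obtain a central extension $\tilde W$ of $W$ by $\C^\times$ and a homomorphism $B_W\to\tilde W$, $\gamma\mapsto\bar\gamma$. The element $t_\Gamma=\overline T_\Gamma$ depends only on $\Gamma$, and $t_\Gamma^{\ell_\Gamma}=z_\Gamma$. The commutator of lifts of $a,b\in\Lambda$ is $\prod z_\Gamma^{[\Gamma](a,b)}$, which is a root of unity by Subsection \ref{SS_paths}. So the preimage of some $\Lambda'=k\Lambda$ is central in the preimage of $\Lambda$.

Take a character $\chi$ of the preimage of $\Lambda'$ that is the identity on $\C^\times$, and induce it to $\tilde W$. We get $V=\bigoplus_{w\in W_0}V_w$, where $V_w$ has weight $w\chi$. For generic $\chi$, all characters $w'\chi/w\chi$ with $w'\neq w$ define nontrivial holomorphic line bundles on $\h/\Lambda'$. These have no nonzero sections.

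Choose elements $a_\Gamma=\sum_{0<j<\ell_\Gamma}c_{\Gamma,j}t_\Gamma^j$ with $W$-invariant coefficients. There is a unique $\Lambda'$-invariant logarithmic $\operatorname{End}(V)$-valued $1$-form $\Omega$ on $\h$ with zero diagonal blocks and with residue $a_\Gamma$ along each $\Gamma$. Uniqueness follows from the choice of $\chi$. For existence, note that translations preserving $\Gamma$ commute with $t_\Gamma$. So the character of each nonzero block of $t^j_\Gamma$ defines a nontrivial line bundle of degree zero on the elliptic curve $\C/\alpha_\Gamma(\Lambda')$. This bundle has a section $f$ with a single simple pole at the image of $\Gamma$, of any prescribed residue. We let $\Omega$ be the sum of the resulting closed forms $f\,d\alpha_\Gamma$. It is $W$-invariant by uniqueness.

Invariance under $W_\Gamma$ shows that $\Omega\wedge\Omega$ has no pole along $\Gamma$, so its off-diagonal blocks vanish. Its diagonal blocks vanish because $d\alpha_\Gamma\wedge d\alpha_\Gamma=0$. For $\xi\in\h$, let $\Omega_\xi$ act on $V_w$ as the constant holomorphic form with real part $(w\xi,dx)$. For $s\in W_\Gamma$, its values on $V_{sw}$ and $V_w$ differ by a multiple of $d\alpha_\Gamma$. Therefore the system $dG=G(\Omega+\Omega_\xi)$ is integrable.

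Write $\operatorname{Hol}(\gamma)$ for the holonomy of this system. Then $\gamma\mapsto\operatorname{Hol}(\gamma)\bar\gamma$ is a representation of $B_W$. For generic $c_{\Gamma,j}$, the image of $T_\Gamma$ is conjugate to $\exp(2\pi\sqrt{-1}a_\Gamma/\ell_\Gamma)t_\Gamma$. By continuity, it satisfies the corresponding equation of degree $\ell_\Gamma$ for all $c_{\Gamma,j}$. The values of the polynomial $a_\Gamma$ at the roots of $t^{\ell_\Gamma}=z_\Gamma$ can be any numbers with sum zero, and the product of these roots is $\prod_iq_{\Gamma,i}$. So we can choose the $c_{\Gamma,j}$ to make $V$ an $\He$-module for every $\xi$.

Consider a nontrivial combination $h=\sum a_uT_u$, and let $u_0$ be the longest vector occurring in it. Take $\xi=tu_0/|u_0|$ with $t\to+\infty$. Gronwall's inequality gives $\operatorname{Hol}(T_u)=O(e^{t|u|})$. Expanding in powers of $\Omega$ and using dominated convergence, we see that $e^{-t|u_0|}\operatorname{Hol}(T_{u_0})$ tends to the projector onto $V_1$. So $h$ acts nontrivially on $V$ for large $t$. By Lemma \ref{Lem:str}, every nonzero element of $\He$ therefore survives in a finite dimensional quotient, and $\He$ is infinite dimensional. This proves part (2) of Theorem \ref{Thm:main}.

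Finally, Lemma \ref{Lem:str} holds over the ring of Laurent polynomials in the parameters, and the parameters just treated are Zariski dense. So the $T_u$ are independent for all $q$, and the algebras in part (1) are infinite dimensional too.

\end{document}
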